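\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{theorem}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\GG{{\mathbb G}}

\def\shI{{\mathcal I}}
\def\shO{{\mathcal O}}
\def\shR{{\mathcal R}}

\def\Cl{{\rm Cl}}
\def\divis{{\rm div}}
\def\ex{{\rm ex}}
\def\lra{\longrightarrow}
\def\ra{\rightarrow}
\def\WDiv{{\rm WDiv}}

\begin{document}

\title[The size of homogeneous coordinate rings]
{The size of homogeneous coordinate rings for toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide in which dimensions toric varieties admit homogeneous coordinate
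rings of bounded Krull dimension. Toric threefolds have one of dimension at
most seven, and simplicial toric $n$-folds have one of dimension at most
$3n+1$. In each dimension $n\geq 4$, however, there is no bound, even for
complete toric varieties and even if one allows good quotients of arbitrary
quasiaffine varieties by diagonalizable groups. For toric prevarieties,
boundedness already fails in dimension three, and there we find the exact
order of growth.
\end{abstract}

\maketitle

\section{Introduction}

A projective variety is the quotient of its pointed affine cone, which has
only one dimension more. For an arbitrary toric variety $X$, Cox
\cite{Cox} replaced this cone by an open subset of an affine space, with one
coordinate for each ray of the fan. The dimension of this space is unbounded
even for surfaces. How many additional dimensions are really needed?

Kajiwara \cite{Kajiwara} reduced their number for toric varieties having
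enough Cartier divisors. A'Campo-Neuen, Hausen and Schr\"oer \cite{AHS},
motivated by the redundancy in Cox's ring, introduced \emph{quotient
presentations} $\hat X\ra X$ and classified them by groups of Weil divisors.
The related notion of an ample group of line bundles appears in work of
Hausen \cite{Hausen}. These results describe the available choices. As far
as we know, it has remained open whether some choice has its dimension
bounded in terms of $\dim X$, as in the projective case.

In this paper we answer that question in every dimension. For simplicial
toric varieties of dimension $n$, we show that $2n+1$ additional dimensions
suffice, and that $\lfloor n/3\rfloor$ may be necessary. For toric threefolds
with arbitrary singularities, four suffice. Our main result,
Theorem~\ref{main}, says that the answer changes in dimension four: Given
$n\geq 4$ and any number $d$, there is a complete toric $n$-fold that is not
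a good quotient of any quasiaffine variety of dimension at most $d$ by a
diagonalizable group. Here neither the quasiaffine variety nor the quotient
map is assumed to be toric.

Our tools come from discrete geometry. The upper bounds rest on the moment
curve, used as in Gale's neighborly polytopes \cite{Gale}, and on Steinitz's
theorem. The main result is proved by showing that there are more fans than
small presentations. Counting arguments of this kind were applied to
polytopes by Goodman and Pollack \cite{GP} and Alon \cite{Alon}; we use the
method of R\'onyai, Babai and Ganapathy \cite{RBG}. It requires fans having
far more incidences between rays and maximal cones than rays and maximal
cones together. Eppstein, Kuperberg and Ziegler \cite{EKZ} found a similar
phenomenon for abstract cell decompositions of the $3$-sphere. We need
convex cells, and obtain them by bending the lines of a spatial variant of
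Elekes' grid \cite{Elekes} into parabolas.

Some matters are not settled here. We prove nothing about quotients by
nonabelian groups, and we do not claim that our constants are optimal. For
fourfolds with $r$ rays, we only locate the worst case between the orders
$r^{1/6}$ and $r^{1/2}$.

The paper proceeds as follows. In Section~\ref{sec excess}, we define the
excess of a toric prevariety and show that nontoric quotients cannot lower
it. Section~\ref{sec bounds} treats simplicial toric varieties and toric
threefolds. Section~\ref{sec counting} contains the counting argument, with a
first application to nonseparated threefolds. In Section~\ref{sec fourfolds},
we construct the fourfolds. The last section bounds the excess in terms of
the number of rays.

%===========================================================
\section{The excess of a toric prevariety}
\label{sec excess}

The ground field $k$ is arbitrary. Varieties are integral, separated and of
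finite type. A \emph{toric prevariety} is a normal, possibly nonseparated,
equivariant embedding $T\subset X$ of a split torus, of finite type over
$k$. All our toric prevarieties are assumed to have affine diagonal; by
\cite{AHS}, these are exactly the ones that admit a quotient presentation. We
write $M$ for the character lattice, $\chi^m$ for the character given by
$m\in M$, and $\WDiv^T(X)$ for the group of invariant Weil divisors. Since
$\Cl(T)=0$ and the units on $T$ are multiples of characters, there is an
exact sequence
$$
M\stackrel{\divis}{\lra}\WDiv^T(X)\lra\Cl(X)\lra 0 .
$$
By a \emph{chart} we mean a nonempty invariant affine open subset
$U\subset X$. Its complement is the union of the invariant prime divisors not
meeting $U$. A \emph{boundary} for $U$ is an effective invariant
$\QQ$-divisor with support $X\setminus U$.

Let us collect what we need from \cite{AHS}. A quotient presentation is a
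surjective affine toric morphism $\hat X\ra X$ from a quasiaffine toric
variety for which strict transform identifies the groups of invariant Weil
divisors. Its \emph{homogeneous coordinate ring} is
$\Gamma(\hat X,\shO_{\hat X})$, a finitely generated algebra of Krull
dimension $\dim\hat X$. Quotient presentations correspond to
\emph{triangles}, that is, to factorizations
$$
M\lra\hat M\lra\WDiv^T(X)
$$
of the map $\divis$ through a lattice $\hat M$, such that $M\ra\hat M$ is
injective and the image of $\hat M$ contains a boundary for every chart. Here
$\hat M$ is the character lattice for $\hat X$, so its rank is $\dim\hat X$.

If a diagonalizable group scheme $G$ acts on $Y$, then an invariant affine
morphism $q\colon Y\ra X$ with $q_*(\shO_Y)^G=\shO_X$ is a \emph{good
quotient}. Every quotient presentation is a good quotient for the group with
character group $\hat M/M$. It is geometric if the image of $\hat M$ consists
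of $\QQ$-Cartier divisors, and a principal bundle if it consists of Cartier
divisors.

\begin{definition}
The \emph{excess} $\ex(X)$ of a toric prevariety $X$ is the minimum of
$\dim\hat X-\dim X$, taken over all quotient presentations $\hat X\ra X$.
\end{definition}

Thus $\dim X+\ex(X)$ is the least Krull dimension of a homogeneous coordinate
ring, and $\ex(X)$ is the least rank of its grading group. The excess can be
read off from the class group:

\begin{lemma}
\label{subspace}
The excess $\ex(X)$ is the least dimension of a subspace
$V\subset\Cl(X)_\QQ$ that contains, for every maximal chart, the class of
some boundary.
\end{lemma}

\begin{proof}
For any triangle, the image of $(\hat M/M)_\QQ$ in $\Cl(X)_\QQ$ is such a
subspace. Conversely, given $V$, choose invariant Weil divisors whose classes
form a basis of $V$, and let $K$ be the lattice they generate. Put
$\hat M=M\oplus K$. Each invariant $\QQ$-divisor with class in $V$ has a
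positive multiple in the image of $\hat M$. So this image contains a boundary
$A$ for any maximal chart $U$. A chart $U'\subset U$ corresponds to a face of
the cone of $U$, hence is the locus in $U$ where some character
$\chi^m\in\Gamma(U,\shO_X)$ does not vanish. For large $l$, the divisor
$\divis(\chi^m)+lA$ is a boundary for $U'$. Therefore $\hat M$ defines a
triangle.
\end{proof}

\begin{example}
For projective $X$, the line spanned by an ample class shows
$\ex(X)\leq 1$. In contrast, let $X$ be the product of $n$ affine lines with
doubled origin. Then $\Cl(X)=\ZZ^n$, and the classes of boundaries for the
$2^n$ maximal charts fill the $2^n$ open orthants. Every hyperplane misses
some open orthant, so $\ex(X)=n$.
\end{example}

One might hope to save dimensions by leaving the toric category. The next
result rules this out.

\begin{theorem}
\label{nontoric}
Let $X$ be a toric prevariety, and let $q\colon Y\ra X$ be a good quotient of
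a quasiaffine variety $Y$ by a diagonalizable group scheme. Then
$\dim Y\geq\dim X+\ex(X)$.
\end{theorem}

\begin{proof}
The algebra $\shR=q_*(\shO_Y)$ is graded by the character group $W$, with
$\shR_0=\shO_X$. In particular, $q$ is surjective. Let $H\subset k(Y)^*$ be
the group of homogeneous units in the generic stalk of $\shR$. The degree map
$H\ra W$ has kernel $k(X)^*$. Elements of $H$ with linearly independent
degrees are algebraically independent over $k(X)$. Hence $H/k(X)^*$ has rank
at most $\dim Y-\dim X$.

We first attach divisors on $X$ to the elements of $H$. For each prime
divisor $D\subset X$, invariant or not, choose a point $y\in Y$ over its
generic point, and a discrete valuation ring of $k(Y)$ dominating
$\shO_{Y,y}$ (\cite{EGA} Proposition 7.1.7). This ring dominates the local
ring of $X$ along $D$. So we may scale the valuation to a homomorphism
$\nu_D\colon k(Y)^*\ra\QQ$ extending the order of vanishing along $D$. Each
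$f\in H$ is a unit of $\shR$ over some nonempty open subset of $X$, so
$$
\delta(f)=\sum_D\nu_D(f)\,D
$$
is a finite sum. On $k(X)^*$, the homomorphism $\delta$ equals $\divis$. Thus
the classes of the $\delta(f)$ span a subspace $V\subset\Cl(X)_\QQ$ of
dimension at most $\dim Y-\dim X$. We shall check that $V$ satisfies the
condition of Lemma~\ref{subspace}.

Fix a chart $U$ and a point $x$ in its closed orbit. Let $B=X\setminus U$,
regarded as a reduced divisor, and let $\shI\subset\shO_X$ be its ideal. The
ideal $J=\Gamma(Y,\shI\shO_Y)=\Gamma(X,\shI\shR)$ is homogeneous. As $Y$ is
quasiaffine, $J$ generates the sheaf $\shI\shO_Y$, hence it generates the
unit ideal in the stalk $\shR_x$. Taking components of degree zero, we get an
equation $1=\sum b_if_i$ with homogeneous $f_i\in J$ and $b_i\in\shR_x$ such
that all $b_if_i$ lie in the local ring $\shO_{X,x}$. One of the summands is
a unit. So there is a homogeneous $f\in J$ that is invertible in $\shR_x$.
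Then $f\in H$. Moreover, $\nu_D(f)\geq 0$ for all $D$, with $\nu_D(f)\geq 1$
for $D\subset B$ and $\nu_D(f)=0$ for $x\in D$. In other words,
$E=\delta(f)-B$ is effective and does not pass through $x$.

It remains to replace $E$ by an invariant divisor. Write $lE=F+\divis(g)$
with an integer $l>0$ and an invariant Weil divisor $F$. Then $g$ is a global
section of $\shO_X(F)$ generating the stalk at $x$. The space
$\Gamma(X,\shO_X(F))$ is spanned by characters, so it contains a character
$\chi^m$ generating this stalk. The invariant divisor $E'=F+\divis(\chi^m)$
is effective and avoids $x$. Every invariant prime divisor meeting $U$
contains $x$, so $E'$ is supported in $B$. Consequently $B+l^{-1}E'$ is a
boundary for $U$ having the same class as $\delta(f)$.
\end{proof}

\begin{corollary}
\label{open}
If $X'\subset X$ is a nonempty invariant open subset, then
$\ex(X')\leq\ex(X)$.
\end{corollary}

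\begin{proof}
Restrict a quotient presentation of least dimension to $X'$, and apply the
theorem.
\end{proof}

We shall combine this with the fact that every fan is a subfan of a complete
fan, due to Sumihiro \cite{Sumihiro}; see \cite{EI} for combinatorial proofs.

%===========================================================
\section{Simplicial toric varieties and toric threefolds}
\label{sec bounds}

In this section we treat the cases in which the excess is bounded by the
dimension. The following observation uses the polynomials that make cyclic
polytopes neighborly \cite{Gale}.

\begin{lemma}
\label{moment}
Suppose that all but $h$ of the maximal charts of a toric prevariety $X$ meet
at most $t$ invariant prime divisors each. Then $\ex(X)\leq 2t+1+h$.
\end{lemma}

\begin{proof}
Let $D_1,\ldots,D_r$ be the invariant prime divisors. For a chart $U$,
consider the polynomial $p_U(z)=\prod(z-j)^2$, where $j$ runs over the
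indices with $D_j\cap U\neq\emptyset$. Then $\sum_i p_U(i)D_i$ is a boundary
for $U$. If $U$ meets at most $t$ of the $D_j$, this boundary is a linear
combination of the $2t+1$ divisors $\sum_i i^aD_i$ with $0\leq a\leq 2t$. Add
one boundary for each remaining maximal chart and use Lemma~\ref{subspace}.
\end{proof}

\begin{theorem}
\label{simplicial}
A simplicial toric prevariety $X$ of dimension $n$ has $\ex(X)\leq 2n+1$.
Hence it is a geometric quotient of a quasiaffine toric variety of dimension
at most $3n+1$. If $X$ is smooth, the quotient map is a principal bundle.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{moment} with $t=n$ and $h=0$. All Weil divisors on $X$ are
$\QQ$-Cartier, and they are Cartier in the smooth case.
\end{proof}

The bound has the right order of magnitude. To see this, we use
B\'ar\'any's colorful Carath\'eodory theorem \cite{Barany}: If each of the
sets $S_1,\ldots,S_{d+1}\subset\RR^d$ contains the origin in its convex hull,
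then so does $\{s_1,\ldots,s_{d+1}\}$ for some choice of $s_i\in S_i$.

\begin{proposition}
\label{linear}
For each $n$, there is a smooth complete toric variety $X$ of dimension $n$
with $\ex(X)\geq\lfloor n/3\rfloor$.
\end{proposition}

\begin{proof}
Let $Z$ be a smooth complete toric threefold that is not projective
(\cite{CLS} Example 6.1.17). A divisor on $Z$ having positive degree on all
invariant curves would be ample (\cite{CLS} Theorem 6.3.13). So the origin
lies in the convex hull of the numerical classes of the invariant curves. Put
$m=\lfloor n/3\rfloor$ and $X=Z^m\times\PP^{n-3m}$.

Suppose that a subspace $V$ as in Lemma~\ref{subspace} has dimension $d<m$.
An invariant curve in the $i$-th copy of $Z$, together with fixed points in
the other factors, gives a curve in $X$. Intersection with it is a linear
form on $V_\RR$, which does not depend on the fixed points. Let $S_i$ be the
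set of these forms. By B\'ar\'any's theorem, there are invariant curves
$C_1,\ldots,C_{d+1}$ in the first $d+1$ factors whose forms have the origin
in their convex hull. Choose a fixed point $x\in X$ whose $i$-th coordinate
lies on $C_i$ for all $i\leq d+1$, and regard the $C_i$ as curves through
$x$.

The chart $U$ containing $x$ has a boundary $A$ with class in $V$. The
complete curve $C_i$ meets the affine set $U$ and is not contained in it, so
$A\cdot C_i>0$ for all $i$. This contradicts the choice of the curves.
\end{proof}

In dimension three, no assumption on the singularities is needed. We use
Steinitz's theorem in the following form (\cite{SR}, see also \cite{Ziegler}
Lecture 4): A regular cell decomposition of the $2$-sphere, in which any two
closed cells are disjoint or meet in a closed cell, is combinatorially
equivalent to the boundary of a convex polytope with vertices in $\QQ^3$.

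\begin{theorem}
\label{threefolds}
A toric variety $X$ of dimension at most three has $\ex(X)\leq 4$.
\end{theorem}

\begin{proof}
By Corollary~\ref{open}, we may assume that $X$ is complete. In dimension at
most two it is then projective. In dimension three, the fan cuts out a cell
decomposition of the unit sphere as in Steinitz's theorem. Choose a
corresponding rational polytope, and let $p_D\in\QQ^3$ be the vertex
belonging to the invariant prime divisor $D$. Each maximal chart $U$ belongs
to a facet. Let $\varphi$ be a rational affine function that is nonnegative
on the polytope and vanishes there exactly on this facet. Then
$\sum_D\varphi(p_D)D$ is a boundary for $U$. The affine functions on $\QQ^3$
form a vector space of dimension four, so Lemma~\ref{subspace} gives the
assertion.
\end{proof}

%===========================================================
\section{Counting incidence patterns}
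\label{sec counting}

We now turn to lower bounds in fixed dimension. A quotient presentation
records, by the vanishing of bilinear expressions, which divisors meet which
charts. We shall see that presentations of small dimension cannot record too
many different patterns.

\begin{definition}
A \emph{configuration} is a nonempty finite set $P$, together with a finite
family $(S_\ell)_{\ell\in L}$ of subsets. Its \emph{density} is
$$
\gamma=\frac{\sum_{\ell\in L}|S_\ell|}{|P|+|L|}.
$$
A \emph{thinning} is a family of subsets $S'_\ell\subset S_\ell$. A toric
prevariety \emph{realizes} the thinning if its invariant prime divisors can
be labeled as $D_p$, $p\in P$, in such a way that for each $\ell\in L$ some
chart meets precisely the $D_p$ with $p\in S'_\ell$.
\end{definition}

The linear independence argument in the next proof is that of R\'onyai, Babai
and Ganapathy \cite{RBG}.

\begin{proposition}
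\label{counting}
A configuration of density $\gamma$ has a thinning such that every toric
prevariety $X$ realizing it satisfies $\dim X+\ex(X)\geq\gamma/5$.
\end{proposition}

\begin{proof}
Let $I$ be the set of pairs $(\ell,p)$ with $p\in S_\ell$. Thinnings
correspond to subsets $J\subset I$. Suppose the assertion is false. Then
there is an integer $1\leq s<\gamma/5$ such that each $J$ is realized by a
toric prevariety having a triangle with $\hat M$ of rank at most $s$.

Introduce vectors of indeterminates $a_\ell$ and $b_p$, each of length $s$,
for $\ell\in L$ and $p\in P$. This makes $v=s(|P|+|L|)$ variables. For
$i=(\ell,p)\in I$, let $f_i=\langle a_\ell,b_p\rangle$ be the scalar product,
a quadratic polynomial.

Fix $J$ and a triangle as above. For each $\ell$, choose
$\hat m_\ell\in\hat M$ mapping to a boundary for the chart belonging to
$\ell$. For each $p$, the coefficient of $D_p$ is a linear form on $\hat M$.
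It vanishes on $\hat m_\ell$ exactly if $(\ell,p)\in J$. Writing these
vectors and linear forms in dual bases, and appending zeros if necessary, we
obtain a point $z_J\in\QQ^v$ with
$$
f_i(z_J)=0\iff i\in J\qquad\text{for all } i\in I.
$$

Now put $g_J=\prod_{i\in I\setminus J}f_i$. Then $g_J(z_{J'})\neq0$ holds if
and only if $J'\subset J$. It follows that the $g_J$ are linearly
independent: Given a nontrivial relation $\sum\lambda_Jg_J=0$, choose $J'$
maximal with $\lambda_{J'}\neq 0$ and evaluate at $z_{J'}$ to get a
contradiction. Since all $g_J$ have degree at most $2|I|$, we infer
$$
2^{|I|}\leq\binom{2|I|+v}{v}\leq\Bigl(\frac{e\,(2|I|+v)}{v}\Bigr)^{v}.
$$
For the number $x=|I|/v=\gamma/s$, this reads $2^x\leq e(2x+1)$. But $x>5$,
and the inequality fails for all $x\geq 5$, because $2^5>11e$ and
$2^x/(2x+1)$ is increasing in this range.
\end{proof}

To apply the proposition, we need dense configurations all of whose thinnings
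can be realized in a fixed dimension. If separatedness is not required,
finite projective planes will do.

\begin{theorem}
\label{prevarieties}
For each prime power $q$, there is a three-dimensional toric prevariety $X$
with $r=q^2+q+1$ invariant prime divisors and $\ex(X)\geq\sqrt r/10-3$.
\end{theorem}

\begin{proof}
Let $P=\{1,\ldots,r\}$ enumerate the points of the projective plane over the
field with $q$ elements, and let the $S_\ell$ be its lines. The density is
$(q+1)/2\geq\sqrt r/2$. By Proposition~\ref{counting}, it suffices to realize
an arbitrary thinning $(S'_\ell)$ in dimension three.

Consider the collection of subsets of $P$ consisting of the $S'_\ell$, the
singletons, and the empty set. For a member $S$, let $\sigma_S\subset\RR^3$
be the cone generated by the vectors $(1,p,p^2)$ with $p\in S$, and let $U_S$
be the corresponding affine toric variety. Each of these vectors spans an
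extremal ray of $\sigma_S$. Two different members $S_1,S_2$ have at most one
common element, so $U_{S_1\cap S_2}$ is an open subset of both $U_{S_1}$ and
$U_{S_2}$. Glue the $U_S$ along these open subsets. The cocycle condition
holds, since all identifications extend the identity of the torus, and
$U_{S_1\cap S_2}\cap U_{S_1\cap S_3}=U_{S_1\cap S_2\cap S_3}$ inside
$U_{S_1}$. The resulting toric prevariety has affine diagonal, because the
$U_S$ have affine intersections. It has one invariant prime divisor $D_p$ for
each $p\in P$, and $D_p$ meets $U_S$ exactly if $p\in S$.
\end{proof}

%===========================================================
\section{Toric fourfolds of large excess}
\label{sec fourfolds}

The cones in the last proof overlap, and Theorem~\ref{threefolds} shows that
this cannot be avoided in dimension three. Our task in this section is to
avoid it in dimension four. Passing to an affine slice, we have to find many
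convex polygons in $\RR^3$ that share many vertices and are otherwise
disjoint.

We start with straight segments. Fix an integer $t\geq 2$, and put
$$
P=\{1,\ldots,t\}\times\{1,\ldots,2t^2\}\times\{1,\ldots,2t^3\}\subset\RR^3 .
$$
Write $d_j=(1,j,j^2)$. Let $L$ be the set of all segments
$$
\ell=\{(0,b,c)+\lambda d_j\mid 1\leq\lambda\leq t\}
$$
with integers $1\leq j\leq t$, $1\leq b\leq t^2$ and $1\leq c\leq t^3$.
Different triples $(j,b,c)$ give segments on different lines. Each set
$S_\ell=\ell\cap P$ consists of the $t$ points with integral $\lambda$. Since
$|P|=4t^6$ and $|L|=t^6$, this configuration has density $t/5$.

The points of $S_\ell$ are not in convex position, so we bend the segments.
Consider the quadratic map $Q(x,y,z)=(0,x^2,2xy)$ and, for $\varepsilon>0$,
the bijection
$$
F\colon\RR^3\lra\RR^3,\quad p\mapsto p+\varepsilon Q(p).
$$
For any $p\in\RR^3$ we have
$$
F(p+\lambda d_j)=F(p)+\lambda u_{p,j}+\varepsilon\lambda^2w_j,
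$$
where $w_j=Q(d_j)=(0,1,2j)$ and $u_{p,j}=d_j+\varepsilon\,(dQ)_p(d_j)$. The
first coordinate of $u_{p,j}$ is $1$, so $u_{p,j}$ and $w_j$ are linearly
independent. Hence $F(\ell)$ is an arc of a parabola, and each of its points
is an extreme point of its convex hull $K_\ell$. The map $Q$ is chosen in
such a way that any two crossing segments are bent away from each other:

\begin{lemma}
\label{bending}
For all sufficiently small $\varepsilon>0$, the following holds:
\begin{enumerate}
\item
If $p\in P$ does not lie on $\ell\in L$, then $F(p)\notin K_\ell$.
\item
If $\ell,\ell'\in L$ are different, then
$K_\ell\cap K_{\ell'}=F(\ell\cap\ell')$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are only finitely many conditions, so we may treat them one at a time.
As $\varepsilon$ tends to zero, $F(p)$ tends to $p$, and $K_\ell$ tends to
the compact convex set $\ell$ in the Hausdorff metric. This proves the first
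assertion, and also the second one for disjoint segments.

Now suppose that $\ell$ and $\ell'$ meet in a point $p$, which need not lie
in $P$. Their directions $d_i$ and $d_j$ are different. One computes
$$
\det(d_i,d_j,w_i)=-(i-j)^2\quad\text{and}\quad\det(d_i,d_j,w_j)=(i-j)^2 .
$$
By continuity, the linear form $\varphi(w)=\det(u_{p,i},u_{p,j},w)$ satisfies
$\varphi(w_i)<0<\varphi(w_j)$ for small $\varepsilon$. The affine function
$\psi(w)=\varphi(w-F(p))$ takes the values
$$
\psi(F(p+\lambda d_i))=\varepsilon\lambda^2\varphi(w_i)
\quad\text{and}\quad
\psi(F(p+\lambda d_j))=\varepsilon\lambda^2\varphi(w_j)
$$
on the two arcs. So $\psi$ is negative on $K_\ell\setminus\{F(p)\}$ and
positive on $K_{\ell'}\setminus\{F(p)\}$.
\end{proof}

\begin{proposition}
\label{realization}
Every thinning of the configuration $(S_\ell)_{\ell\in L}$ is realized by a
toric variety of dimension four.
\end{proposition}

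\begin{proof}
Fix a rational $\varepsilon>0$ as in Lemma~\ref{bending}. Given a thinning
$(S'_\ell)$, let $\Pi_\ell\subset K_\ell$ be the convex hull of $F(S'_\ell)$.
This is a rational polytope, possibly empty, whose set of vertices is exactly
$F(S'_\ell)$.

Suppose that $\Pi_\ell$ and $\Pi_{\ell'}$ intersect, with $\ell\neq\ell'$. By
the lemma, the intersection is a single point, which lies on both arcs. It is
extreme in $K_\ell$ and in $K_{\ell'}$, hence a vertex of both polytopes.
Similarly, suppose that $F(p)\in\Pi_\ell$ for some $p\in P$. Then $p\in\ell$
by the lemma, so $F(p)$ is extreme in $K_\ell$, hence a vertex of $\Pi_\ell$.

Now form the cones in $\RR^4$ over the polytopes $\{1\}\times\Pi_\ell$ and
over the points $(1,F(p))$ with $p\in P$; the empty polytope gives the zero
cone. They are rational and strongly convex, and we have just seen that any
two of them meet in a common face. So their faces form a fan. Its rays
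correspond to the points of $P$, and the rays of the cone over $\Pi_\ell$
correspond to the points of $S'_\ell$. The associated toric variety realizes
the thinning.
\end{proof}

Here is the main result of the paper:

\begin{theorem}
\label{main}
Given integers $n\geq 4$ and $d$, there is a complete toric variety $X$ of
dimension $n$ with the following property: If $Y\ra X$ is a good quotient of
a quasiaffine variety by a diagonalizable group scheme, then $\dim Y>d$. In
particular, every homogeneous coordinate ring for $X$ has Krull dimension
greater than $d$.
\end{theorem}

\begin{proof}
Take $t\geq 2$ with $t>25d$, and choose a thinning of the above configuration
as in Proposition~\ref{counting}. By Proposition~\ref{realization}, some
toric fourfold $X_0$ realizes it. The toric $n$-fold
$X'=X_0\times\GG_m^{n-4}$ realizes the same thinning, whence
$$
n+\ex(X')\geq t/25>d .
$$
Let $X'\subset X$ be a toric completion. We have $\ex(X)\geq\ex(X')$ by
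Corollary~\ref{open}, and Theorem~\ref{nontoric} finishes the proof.
\end{proof}

Toric prevarieties of dimension at most two are simplicial. So together with
Theorems \ref{simplicial}, \ref{threefolds} and \ref{prevarieties}, we
obtain:

\begin{corollary}
The excess is bounded on the toric varieties of dimension $n$ if and only if
$n\leq 3$. It is bounded on the toric prevarieties of dimension $n$ if and
only if $n\leq 2$.
\end{corollary}

\begin{example}
Let $X$ be one of the complete fourfolds from Theorem~\ref{main}. Subdividing
its fan without adding rays (\cite{CLS} Proposition 11.1.7) gives a
simplicial toric variety $\tilde X$ with the same graded Cox ring. We have
$\ex(\tilde X)\leq 9$, whereas $\ex(X)$ is as large as we please. Thus a small
contraction can raise the excess by an arbitrary amount.
\end{example}

%===========================================================
\section{The order of growth}

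Finally, we compare the smallest quotient presentation with that of Cox. For
a toric variety with $r$ rays and without torus factor, the latter has
dimension $r$. In the first dimensions where the excess is unbounded, one can
still do much better.

\begin{proposition}
\label{square root}
Let $X$ be either a toric variety of dimension four or a toric prevariety of
dimension three. If $X$ has $r$ invariant prime divisors, then
$\ex(X)\leq 11\sqrt r+1$.
\end{proposition}

\begin{proof}
For a chart $U$, let $|U|$ denote the number of invariant prime divisors
meeting it. Let $U_1,\ldots,U_h$ be the maximal charts with $|U_i|>2\sqrt r$.
By Lemma~\ref{moment}, it suffices to show $h\leq 7\sqrt r$, and we may assume
$h>0$. We claim that
\begin{equation}
\label{overlap}
\sum_{j\neq i}|U_i\cap U_j|\leq 6|U_i|+2h .
\end{equation}
Indeed, $U_i\cap U_j$ is a chart, and corresponds to a proper face of the
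cones of both $U_i$ and $U_j$. In dimension three, such a face has at most two
rays. In dimension four, it has more than two rays only if it is a common
facet of two four-dimensional cones. In a fan, each facet of the cone of $U_i$
arises in this way for at most one $j$. The cone of $U_i$ is then the cone
over a three-dimensional polytope with $|U_i|$ vertices. The numbers of
vertices of its facets add up to twice the number of its edges, which is less
than $6|U_i|$ by Euler's formula. This proves the claim.

Put $a=\sum_i|U_i|$, and let $c_D$ be the number of $U_i$ that meet the
invariant prime divisor $D$. The Cauchy--Schwarz inequality and
\eqref{overlap} give
$$
\frac{a^2}{r}\leq\sum_Dc_D^2=\sum_{i,j}|U_i\cap U_j|\leq 7a+2h^2 .
$$
From $a>2h\sqrt r$ we get $2h^2<a^2/(2r)$. Hence $a<14r$, and $h<7\sqrt r$
follows.
\end{proof}

\begin{corollary}
There are three-dimensional toric prevarieties with arbitrarily large number
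$r$ of invariant prime divisors and $\ex(X)\geq r^{1/2}/10-3$, and the exponent
$1/2$ cannot be increased. There are toric fourfolds with arbitrarily large
$r$ and $\ex(X)\geq r^{1/6}/32-4$, and the exponent cannot be increased beyond
$1/2$.
\end{corollary}

\begin{proof}
The statements on the exponents follow from Proposition~\ref{square root}, and
the prevarieties come from Theorem~\ref{prevarieties}. The fourfold $X_0$ in
the proof of Theorem~\ref{main} has $r=4t^6$ and $\ex(X_0)\geq t/25-4$. It
remains to note that $25\cdot4^{1/6}<32$.
\end{proof}

%===========================================================

\end{document}
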